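\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Topological signature of chaos in any dimension from one nearly closed orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A closed orbit with a positive-entropy braid is a signature of chaos
  that can be found in a few cycles of a signal. However, the theorem
  behind this signature requires an exactly periodic orbit of a
  stationary three-dimensional flow. We prove that this requirement can
  be replaced with a condition on two observed variables: any signal
  that comes close to the recorded loop must follow it for $m$ cycles.
  The entropy is then at least $h_T-Ce^{-mh_T}$, where $h_T$ is the
  entropy of the braid. This holds for any number of hidden variables,
  and the system need not be invertible or stationary. The exponent of
  the correction is optimal, and bounds from independently prepared
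  channels add up.
\end{abstract}
\maketitle

Establishing that an experimental system is chaotic usually takes a
long record obtained under constant conditions, because dimensions and
Lyapunov exponents are averages over an attractor. Topological analysis
offers a shortcut~\cite{Gilmore98}. A periodic orbit of a
three-dimensional flow with a global Poincar\'e section forms a braid,
and the entropy $h_T$ of this braid is a lower bound on the topological
entropy of the return map~\cite{Thurston88,FLP,Boyland94}. One orbit
with $h_T>0$ is therefore enough. Amon and Lefranc~\cite{Amon04} found
two loops of this kind, of periods 9 and 10, in a short burst from an
optical parametric oscillator with drifting parameters. They argued
that the drift was too slow to alter the braid, and concluded that the
oscillator is chaotic at fixed parameters.

This reasoning meets two difficulties. First, a nearly closed loop need
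not lie near a periodic orbit. Second, most systems have more than
three dynamical variables. The observed braid then belongs to a
projection, in which other trajectories may go through its strands. Can
such a braid still prove anything? In this Letter, we show that it can,
provided that the signal is predictable for a finite time in a thin
tube around the loop. Outside this tube, the observed variables need
not obey any closed equation, even approximately.

Earlier work has addressed these difficulties separately. Braids are
known to persist under perturbations of area-preserving surface
maps~\cite{Alves24,Hutchings23,Alves26,Grunder26}, which keeps the flow
three-dimensional. Triangulations have been proposed as a substitute
for knots, as a step toward higher dimensions~\cite{Lefranc06}. The
Conley index~\cite{Mischaikow99} and covering
relations~\cite{Misiurewicz01,Gierzkiewicz24} apply in any dimension,
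but require control of the dynamics on boxes that cover a chaotic set.
To our knowledge, the entropy of a braid has not been shown to bound
that of a general higher-dimensional system.

Let us specify what is observed. Time $t$ is counted in cycles, using
the phase of a periodic drive or an angle that increases along all
trajectories. Two other observed quantities form a signal in
$\mathbb{R}^2$. A loop is a continuous $p$-periodic curve $\Gamma(t)$
whose strands $\Gamma_i(t)=\Gamma(t+i)$, $0\le i<p$, are disjoint. We
assume that their braid has entropy $h_T=\ln\lambda>0$, and fix a radius
$r$ smaller than half the minimal distance between strands. The system
enters only through the signals $Y(s,t)$ that it produces from a path
of initial states labeled by $s\in[0,1]$. We require that $Y$ be
continuous and that, for some $\delta\in(0,r)$ and some integer $m\ge0$,
the following conditions hold.
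\begin{enumerate}
\item[(i)] The signals $t\mapsto Y(s,t)$ and the initial arc
  $s\mapsto Y(s,0)$ have a common modulus of continuity $\omega$ (for
  example, they have bounded speed).
\item[(ii)] A signal that is closer than $\delta$ to a strand at some
  time $t$ remains closer than $r$ to this strand until time $t+m$.
\item[(iii)] The initial arc passes closer than $\delta$ to each strand.
\end{enumerate}
Condition (ii) resembles the absence of false
neighbors~\cite{Kennel92}, but it concerns only the loop and only the
future. In particular, trajectories may merge onto the loop. Let
$\mathcal{N}(N)$ be the largest number of signals such that any two are
at least $\delta$ apart at some time $t\le N$.

\emph{Theorem. There is a constant $C$, depending only on $\Gamma$, $r$
and $\omega$, such that conditions \textup{(i)--(iii)} imply}
\begin{equation}
  \label{eq:main}
  h:=\liminf_{N\to\infty}\frac{1}{N}\ln\mathcal{N}(N)\;\ge\;h_T-C\lambda^{-m}.
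\end{equation}

If the signals are continuous observations of a stationary system with
a continuous return map $F$ on a compact metric space, distinct signals
come from separated orbits, so that $h\le h_{\rm top}(F)$. For a
nonstationary system, $h$ measures the growth rate of the number of its
own distinguishable trajectories. The proof borrows from Handel's
global shadowing~\cite{Handel85,Boyland99} the idea of following an
expanding coordinate in a universal cover. The new point is that
signals may run into the strands, where this coordinate becomes
discontinuous. Condition (ii) will make the discontinuities small
enough for an intermediate value argument to survive.

We may assume that the braid is pseudo-Anosov. Indeed, view the plane
as a sphere $S$ punctured at $\infty$ and at the points $\Gamma_i(0)$.
By Thurston's classification~\cite{Thurston88}, some power $\nu$ of the
braid fixes all punctures and has a pseudo-Anosov component with
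dilatation $\lambda^\nu$. Keep the punctures of this component and one
puncture in each disk of its complement, always retaining $\infty$. The
remaining strands form a pseudo-Anosov braid with the same dilatation
and still satisfy (i)--(iii). The proof below does not require that
they form a single loop. Counting time in units of $\nu$ cycles
replaces $m$ with $\lfloor m/\nu\rfloor$, which only changes $C$. We may
also assume that $m$ is large, since increasing $C$ makes
Eq.~(\ref{eq:main}) trivial for bounded $m$.

We need some standard properties of the pseudo-Anosov map $\phi$
representing the braid~\cite{FLP,Strebel84,Handel85}. There is a flat
metric on $S$, with finitely many singular points among which we count
the punctures, in which $\phi$ stretches horizontal leaves by $\lambda$
and contracts vertical leaves by $\lambda$. A leaf is \emph{regular} if
it meets no singular point. Only finitely many saddle connections
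(straight segments joining singular points) have length below a given
bound, and none is horizontal or vertical. Let $\tilde S$ be the metric
completion of the universal cover of the punctured sphere. The added
points, which lie above the punctures, are called \emph{cusps}. Two
points of $\tilde S$ are joined by a unique geodesic, which is straight
between singular points and minimizes both the horizontal and the
vertical variation. These minima define pseudo-distances $d_x$ and
$d_y$, which a lift of $\phi$ multiplies by $\lambda$ and $\lambda^{-1}$,
respectively. A regular vertical leaf separates $\tilde S$, and a
geodesic that crosses it does so only once.

Next, we go to a frame in which the strands are at rest. Choose an
isotopy $G_t$ of $S$ that fixes $\infty$ and carries the strands, with
$G_0=\mathrm{id}$, $G_1=\phi$ and $G_{n+t}=G_t\circ\phi^n$. A point $Y$
observed at time $t$ is represented by $G_t^{-1}(Y)$. Consider three
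kinds of paths: the track of a signal during the cycle $[n,n+1]$, a
straight segment of length at most $r$ in the observation plane at a
time of this cycle, and, for $n=0$, a piece of the initial arc. Their
images under $\phi^n\circ G_t^{-1}=G_{t-n}^{-1}$ have a common modulus
of continuity, independent of $n$. Cover $S$ with finitely many small
disks, each having no singular point except possibly its center. The
lifts of these disks have bounded diameter, because they can be crossed
through the center, and each path can be cut into a bounded number of
pieces lying in such disks. Thus, as long as these images avoid the
punctures, except possibly at one end, their lifts have diameter at
most some $K_0=K_0(\Gamma,r,\omega)$. Undoing $\phi^n$, summing
geometric series and setting $K=K_0\lambda/(\lambda-1)$, we obtain the
following bounds in the new frame.
\begin{enumerate}
\item[(a)] Until it hits a strand, a lifted signal moves by at most
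  $K\lambda^{-n}$ in $d_x$ after time $n$, and by at most $K\lambda^n$ in
  $d_y$ before time $n+1$.
\item[(b)] A lifted segment of the above kind spans at most
  $K\lambda^{-n}$ in $d_x$ and $K\lambda^n$ in $d_y$.
\item[(c)] At $t=0$, lifted segments and lifted pieces of the initial
  arc have diameter at most $K$.
\end{enumerate}

By (iii), there is $\delta'\in(0,\delta)$ such that the initial arc meets
the closed disks of radius $\delta'$ around all the strands. Restrict
$s$ to a minimal interval $[s_-,s_+]$ joining two of these disks. This
piece of the arc avoids the strands, so that it can be lifted. The lift
extends to a continuous lift $Z(s,t)$ of $G_t^{-1}Y(s,t)$ for
$t<\tau(s)$, where $\tau(s)\in(0,\infty]$ is the first time at which
signal $s$ hits a strand. When a signal is closer than $r$ to a strand,
the lift of the segment joining it to this strand ends at a cusp. We
call it the cusp of the signal. It is locally constant in $(s,t)$.

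The cusps $c_\pm$ of the signals $s_\pm$ at $t=0$ are distinct, and their
distance is at most $3K$. The geodesic between them thus contains a
saddle connection taken from a finite list, up to deck transformations.
Near the middle of this connection, choose a segment $I$ of a regular
horizontal leaf, such that the vertical through each of its points
crosses the connection within a distance $K$. Every regular vertical
leaf through $I$ separates $c_-$ from $c_+$, and every point of $I$ is
within $6K$ of every initial point $Z(s,0)$. Since the list is finite,
the length $w\le K$ of $I$ can be fixed in terms of $\phi$ and $K$ alone.
We shall need one more restriction on $w$. Let $W\subset S$ be the union
of the vertical segments of length $8K$ issuing from singular points.
These finitely many arcs are disjoint except at their origins, and a
regular horizontal leaf crosses only one of them when it passes near a
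singular point. By compactness, its successive crossings with $W$ are
separated by a positive minimal distance. We take $w$ smaller than this
distance.

Now fix $z\in I$ on a regular vertical leaf. Let $u(q)=\pm d_x(q,z)$,
with the plus sign when $q$ is on the same side of this leaf as $c_+$.
Then $|u(q)-u(q')|\le d_x(q,q')$. To each signal we assign the number
\begin{equation}
  A(s)=\lim_{t\to\tau(s)}u\bigl(Z(s,t)\bigr).
\end{equation}
The limit exists by (a) if $\tau(s)=\infty$, and otherwise because $Z$
converges to a cusp. Suppose that signal $s$ is closer than $\delta$ to
a strand at a time $t<\tau(s)$, with $n\le t<n+1$, and that its cusp is
$c$. Then
\begin{equation}
  \label{eq:capture}
  |A(s)-u(c)|\le 2K\lambda^{-n-m},\qquad d_y(c,z)\le 8K\lambda^n .
\end{equation}
Indeed, by (ii) the signal keeps the cusp $c$ until it hits the strand
or until time $t+m$. In the first case, $A(s)=u(c)$. In the second
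case, its $d_x$ distance to $c$ at time $t+m$ is at most
$K\lambda^{-n-m}$ by (b), and its later motion adds at most the same
amount by (a). The second inequality follows from the initial distance
$6K$ together with (a) and (b).

We say that $z$ is \emph{safe up to time $N$} if there is no integer
$n\in[0,N]$ and no cusp $c$ with
\begin{equation}
  \label{eq:unsafe}
  d_x(c,z)\le 2K\lambda^{-n-m},\qquad d_y(c,z)\le 8K\lambda^n .
\end{equation}
Let $\Sigma$ be the closed set of values of $s$ for which the signal
stays at least $\delta$ away from all strands during $[0,N]$ and
satisfies
\begin{equation}
  \label{eq:shadow}
  d_x\bigl(Z(s,N),z\bigr)\le K\lambda^{-N}.
\end{equation}
We claim that $\Sigma$ is not empty when $z$ is safe. To see this, we
show that $A$ has a constant nonzero sign near any $s\notin\Sigma$.
There are two cases. If the signal comes closer than $\delta$ to a
strand during $[0,N]$, it does so at some time $t<\tau(s)$. Neighboring
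signals then do the same, with the same cusp $c$. Since $z$ is safe,
Eq.~(\ref{eq:capture}) gives $|u(c)|>2K\lambda^{-n-m}$, and hence $A$ has
the sign of $u(c)$ for all these signals. In the other case, the signal
stays away from the strands but $|u(Z(s,N))|>K\lambda^{-N}$. This
inequality also holds for neighboring signals, and by (a) their later
motion cannot change the sign of $u$. Consequently, the function
\begin{equation}
  \label{eq:g}
  g(s)=\operatorname{sgn}A(s)\,\min\{1,\operatorname{dist}(s,\Sigma)\}
\end{equation}
is continuous and vanishes exactly on $\Sigma$. The first case, applied
at $t=0$, shows that $g(s_-)<0<g(s_+)$. Thus $g$ has a zero, which
proves the claim.

It remains to show that safe points are numerous. Set
$\eta=2K\lambda^{-m}$. If Eq.~(\ref{eq:unsafe}) holds, the first straight
piece of the geodesic from the $n$-th iterate of $z$ to that of $c$
reaches a singular point with horizontal extent at most $\eta$ and
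vertical extent at most $8K$. The horizontal segment of half-length
$\eta$ centered at $\phi^n(z)$ must then meet $W$. Otherwise, the
verticals of half-length $8K$ through it would form an immersed
rectangle free of singular points and containing this straight piece.
The points of $I$ excluded at step $n$ therefore lie in intervals of
half-length $\eta\lambda^{-n}$ whose centers are at least $w\lambda^{-n}$
apart.

We estimate what is left with the method of Peres and
Schlag~\cite{Peres10}. Let $\kappa=18\eta/w$, and take $m$ so large that
$4m\kappa\le1$. At step $n$, divide $I$ into dyadic cells whose length
belongs to $[\eta\lambda^{-n},2\eta\lambda^{-n})$, and let $B_n$ be the
union of the cells meeting an excluded interval. This enlarges each
excluded interval to a length of at most $6\eta\lambda^{-n}\le
w\lambda^{-n}$. An interval $J$ of length $|J|\ge w\lambda^{-n}$ meets at
most $3|J|\lambda^n/w$ enlarged intervals, so that
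$|B_n\cap J|\le\kappa|J|$. Let $E_n=I\setminus(B_0\cup\dots\cup B_n)$,
with $E_n=I$ for $n<0$. The set $E_{n-m}$ is either $I$ or a union of
cells of length at least $\eta\lambda^{m-n}\ge w\lambda^{-n}$. Hence, for
$n\ge0$,
\begin{equation}
  \label{eq:recursion}
  |E_n|\ge|E_{n-1}|-\kappa|E_{n-m}| .
\end{equation}
Suppose that $|E_j|\ge(1-2\kappa)|E_{j-1}|$ for all $j<n$. Since
$(1-2\kappa)^m\ge1/2$, we have $|E_{n-m}|\le2|E_{n-1}|$, and
Eq.~(\ref{eq:recursion}) extends the inequality to $j=n$. By induction,
$|E_N|\ge w(1-2\kappa)^{N+1}$. Only countably many points of $I$ lie on
singular vertical leaves. We can thus find at least
\begin{equation}
  \label{eq:count}
  \frac{w}{6K}\,(1-2\kappa)^{N+1}\lambda^N
\end{equation}
safe points whose mutual distances exceed $3K\lambda^{-N}$.

Choose one signal in $\Sigma$ for each of these points. Divide
$[s_-,s_+]$ into finitely many subintervals, independently of $N$, whose
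initial images have diameter less than $\delta$. Suppose that the
signals $s$ and $s'$ chosen for two different points $z$ and $z'$ belong
to the same subinterval and stay closer than $\delta$ to each other
during $[0,N]$. The segment joining them never meets a strand. At $t=0$,
it is homotopic to the initial arc between them, since both lie in the
open disk of radius $\delta$ around $Y(s,0)$, which contains no strand.
Its lift therefore joins $Z(s,t)$ to $Z(s',t)$ at $t=0$, and by
continuity at $t=N$. Bound (b) and Eq.~(\ref{eq:shadow}) then give
$d_x(z,z')\le3K\lambda^{-N}$, a contradiction. Thus $\mathcal{N}(N)$ is at
least a fixed fraction of the number (\ref{eq:count}), and
\begin{equation}
  h\ge\ln\lambda+\ln(1-2\kappa)\ge h_T-144\,\frac{K}{w}\,\lambda^{-m}.
\end{equation}
This completes the proof.

A first consequence is an exact, dimension-free form of the classical
bound. Consider a stationary system with a continuous return map $F$ on
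a compact, path-connected metric space, and a continuous planar
observation in which each strand is visited at $t=0$. Suppose that any
trajectory observed exactly on a strand remains on it. Compactness
gives (i), and provides for every $m$ a $\delta$ satisfying (ii). Since
$C$ depends on neither $m$ nor $\delta$,
\begin{equation}
  \label{eq:exact}
  h_{\rm top}(F)\ge h_T .
\end{equation}
For a faithfully observed three-dimensional flow, the hypothesis is
just uniqueness of trajectories. However, Eq.~(\ref{eq:exact}) applies
equally to semiflows on templates and to compact invariant sets of
infinite-dimensional systems. Some hypothesis of this kind is
unavoidable. Take for $F$ a rigid rotation of a disk by $1/p$ of a
turn, map one period-$p$ orbit onto any given loop, and extend this
observation continuously. Conditions (i) and (iii) hold, yet the
entropy is zero.

A second consequence concerns a loop taken from a drifting record.
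Assume that, within a distance $r$ of the strands, the observed
variables obey
\begin{equation}
  \label{eq:local}
  \dot Y=v(Y,t)+e,\qquad |e|\le\varepsilon_0 ,
\end{equation}
where $v$ has period one in $t$ and Lipschitz constant $\chi>0$ in $Y$.
The term $e$ collects hidden variables, bounded parameter drift and a
given realization of bounded noise. Let $R(t)$, $0\le t\le p$, be a
recorded segment with closing gap $D=R(p)-R(0)$, $|D|<r$, and close it as
$\Gamma(t)=R(t)-tD/p$. The distance $\rho<r$ from a signal to a strand
satisfies $\dot\rho\le\chi\rho+\varepsilon$, with
$\varepsilon=2\varepsilon_0+(\chi+1/p)|D|$. Suppose that
$0<2\varepsilon<\chi r$, and take $\delta=\varepsilon/\chi$. By Gronwall's
inequality, (ii) holds with
$m=\lfloor\chi^{-1}\ln(\chi r/2\varepsilon)\rfloor$. Any path through the
$p$ recorded states satisfies (iii). If the signals issued from such a
path satisfy (i) and Eq.~(\ref{eq:local}), we conclude that
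\begin{equation}
  \label{eq:holder}
  h\ge h_T-C\lambda\left(\frac{2\varepsilon}{\chi r}\right)^{h_T/\chi}.
\end{equation}
This applies to the drifting system itself, and to the system frozen at
any parameter value for which these assumptions hold. No hyperbolicity
is needed, and $e$ may be large away from the loop.

The argument also reaches entropies that no single braid can provide.
Suppose that $k$ planar channels $Y_j(s,t)$ are observed, with
$s\in[0,1]^k$, and that each satisfies (i)--(iii) for its own loop of
entropy $\ln\lambda_j$. Suppose also that they can be prepared
independently, meaning that $Y_j(s,0)$ depends only on $s_j$. They may
interact at all later times. Counting signals that differ by
$\min_j\delta_j$ in some channel, we then have
\begin{equation}
  \label{eq:sum}
  h\ge\sum_{j=1}^k\max\bigl\{0,\;\ln\lambda_j-C_j\lambda_j^{-m_j}\bigr\},
\end{equation}
where $C_j$ is the constant of channel $j$. Indeed, discard the channels
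that contribute zero, fixing their parameters, and choose a safe point
$z_j$ in each of the others. Equation~(\ref{eq:g}) defines continuous
functions $g_j$ on the box $\prod_j[s_{j,-},s_{j,+}]$, and $g_j$ has
opposite signs on the two faces normal to $s_j$. By the
Poincar\'e--Miranda theorem~\cite{Kulpa97}, these functions have a common
zero. Two different choices of $(z_j)$ whose zeros lie in the same small
sub-box give distinguishable signals in a channel where they differ, as
above. The numbers (\ref{eq:count}) therefore multiply, which gives
Eq.~(\ref{eq:sum}). In a network of identical oscillators, the coupling
can be included in $e$. One sufficiently predictable loop per unit then
yields an entropy at least proportional to the number of units, whatever
the wiring. Earlier bounds of this type for networks assume covering
relations for the local maps~\cite{Bunimovich11}.

The correction in Eq.~(\ref{eq:main}) has the same order as the entropy
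lost by forbidding a word of length $m$ in a subshift~\cite{Lind89}. We
can show that it is optimal with the period-10 braid $(011)^31$ of
Ref.~\cite{Amon04}. Let $T_\mu(x)=1-\mu|x|$ on $[-1,1]$, a map of entropy
$\ln\mu$ for $1<\mu\le2$~\cite{Misiurewicz80}. For
$\mu=\lambda\simeq1.60545$, the point $0$ is periodic with the above
itinerary. This orbit is one of Hall's quasi-one-dimensional orbits,
whose braid entropy equals their one-dimensional
entropy~\cite{Hall94,Tufillaro}, so that $h_T=\ln\lambda\simeq0.4734$.
During a cycle that starts in state $x$, let the signal at phase
$\theta$ be
\begin{equation}
  \Psi_\mu(x,\theta)=
  \begin{cases}
    \bigl((1-2\theta)x+2\theta T_\mu(x),\;2\theta x\bigr), & 0\le\theta\le1/2,\\
    \bigl(T_\mu(x),\;(2-2\theta)x\bigr), & 1/2\le\theta\le1.
  \end{cases}
\end{equation}
For $\mu=\lambda$, the periodic orbit traces a loop $\Gamma$ in which two
strands that exchange their order cross once, always with the same
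sign. This is the horseshoe braid.

Now take $\mu=\lambda-\delta$ with $\delta=r\lambda^{-m}/50$. Conditions (i)
and (iii) hold uniformly in $m$, and $|\Psi_\mu-\Psi_\lambda|\le\delta$.
Suppose that the signal of $x$ is within $\delta$ of the strand starting
from $\xi$. If $\theta\le1/2$, its two coordinates give
$2\theta|x-\xi|\le2\delta$ and $(1-2\theta)|x-\xi|\le(2+2\lambda)\delta$,
whence $|x-\xi|\le8\delta$. If $\theta\ge1/2$, the distance cannot
increase before the end of the cycle. In both cases, the next cycle
starts with an error of at most $14\delta$. A cycle starting with an
error $\rho$ ends with an error of at most $\lambda\rho+\delta$, and the
distance to the strand does not exceed $(\lambda+1)\rho+\delta$ meanwhile.
This distance thus stays below $50\delta\lambda^m=r$ for $m$ cycles, and
(ii) holds. On the other hand,
\begin{equation}
  h\le\ln(\lambda-\delta)\le h_T-\frac{r}{50\lambda}\,\lambda^{-m}.
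\end{equation}
The entropy of $T_\mu$ is too small for it to have a periodic orbit with
the permutation of the loop~\cite{Block80}, although the trajectory of
$0$ retraces this loop with arbitrary accuracy as $m\to\infty$. A close
return therefore does not guarantee that the observed orbit exists in
the frozen system. What survives is nearly all of its entropy.

Two limitations should be kept in mind. Condition (ii) concerns all the
signals that approach the loop, so that it must come from a model or
from additional measurements, as does the usual assumption that the
flow is three-dimensional. Also, we have not optimized $C$, and the data
published in Ref.~\cite{Amon04} do not determine $\chi$ and
$\varepsilon$. We thus make no claim that this particular recording
meets the bound.

In conclusion, a positive-entropy braid remains a signature of chaos
when it is only the planar projection of a nearly closed orbit of a
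high-dimensional, nonstationary system, provided that the signal is
predictable near this orbit for long enough. The entropy lost is
exponentially small in the prediction time, with an optimal exponent,
and the contributions of independently prepared channels add up.

\end{document}
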